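\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title[Stability and instability of dispersive shocks in QHD]{Sharp stability of weak, and instability of strong, dispersive shock profiles for quantum hydrodynamics with nonlinear viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study dispersive shock profiles of one-dimensional quantum hydrodynamics with nonlinear viscosity. For every adiabatic exponent $\gamma\ge1$, a weak profile is shown to be spectrally stable if and only if its end states are subsonic or sonic. The result is uniform in the shock speed over a range that contains all monotone profiles and also oscillatory ones. It proves a conjecture of Folino, Plaza and Zhelyazov and disproves one half of a conjecture of Zhelyazov. We then show that the restriction on the amplitude cannot be removed: for $\gamma\ge3$ there are monotone profiles with strictly subsonic end states and arbitrarily many unstable eigenvalues.
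\end{abstract}

\maketitle

\section{Introduction}

We consider the quantum hydrodynamics (QHD) system with nonlinear viscosity
\begin{equation}\label{qhd}
\begin{aligned}
\rho_t+(\rho u)_x&=0,\\
u_t+\big(\tfrac12u^2+h(\rho)\big)_x&=\mu\Big(\frac{(\rho u)_x}{\rho}\Big)_x+k^2\Big(\frac{(\sqrt\rho)_{xx}}{\sqrt\rho}\Big)_x ,
\end{aligned}
\end{equation}
for a density $\rho>0$ and a velocity $u$. The constants $\mu,k>0$ multiply a viscosity term from the theory of superfluids and the Bohm potential, and Planck's constant has been scaled out. The pressure is $\rho^\gamma$ with $\gamma\ge1$. Thus the enthalpy is $h=\frac{\gamma}{\gamma-1}\rho^{\gamma-1}$ (or $\ln\rho$ if $\gamma=1$), and the sound speed is $c(\rho)=(\gamma\rho^{\gamma-1})^{1/2}$. A state is subsonic, sonic or supersonic according as $|u|<c$, $|u|=c$ or $|u|>c$. The viscosity breaks Galilean invariance, so this distinction matters.

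A \emph{dispersive shock profile} is a traveling wave $(R,U)(x-st)$ with limits $(R^\pm,U^\pm)$ at $\pm\infty$. We treat Lax 2-shocks with $s>0$ and amplitude $\e=R^--R^+>0$. Reflection in $x$ gives the 1-shocks with $s<0$. The profile is \emph{spectrally stable} if the linearized operator $\cL$ satisfies $\sigma(\cL)\subset\{\Re\lambda<0\}\cup\{0\}$.

Lattanzio and Zhelyazov constructed profiles of every amplitude \cite{LZa}. They showed that subsonic or sonic end states give stable essential spectrum, and found numerical evidence of stability for an oscillatory profile \cite{LZb}. The closest work to ours is that of Folino, Plaza and Zhelyazov \cite{FPZ}. By energy estimates they proved spectral stability for $\gamma>1$, a fixed speed $s\in(0,\bar s)$ and small $\e$, where
\[
\bar s=\tfrac12\big(5-\sqrt{7-2\gamma}\big)\,c(R^-)\ \ (\gamma\le3),\qquad \bar s=2c(R^-)\ \ (\gamma>3).
\]
All these profiles are monotone. They conjectured that the whole subsonic range $0<s<2c(R^-)$ is stable \cite[Remark 4.7]{FPZ}, and they left open the behavior of oscillatory and of strong shocks. Zhelyazov \cite{Zh} later conjectured that a profile is spectrally stable if and only if it is subsonic or sonic at every point.

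For weak shocks in related models, see \cite{FPZlin} for QHD with linear viscosity and \cite{Hu,FLP,EKK} for fluids of Korteweg type. Oscillatory fronts are better understood for the scalar KdV--Burgers equation. After Pego's work on monotone fronts \cite{Pe}, they were treated by Barker, Bronski, Hur and Yang \cite{BBHY} and by Chen, Eun, Kang and Shen \cite{CEKS}.

The balance between dispersion and viscosity in a profile is measured by
\begin{equation}\label{nu}
\nu=\frac{k^2\big((s-U^+)^2-c(R^+)^2\big)}{2\mu^2s^2}.
\end{equation}
The profile oscillates if $\nu>1/4$. For weak shocks $\nu$ is of order $\e/s^2$. Our results are the following (see Theorems \ref{thm:weak} and \ref{thm:strong}).

\begin{thmA}
Let $\gamma\ge1$ and $\mu,k,R^->0$. There is $\e_0>0$ such that, for all $\e<\e_0$ and all $s>0$ with $\nu\le3.9$, the profile is spectrally stable if and only if $|U^\pm|\le c(R^\pm)$.
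\end{thmA}

\begin{thmB}
Let $\gamma\ge3$, $\mu\ge\sqrt2\,k$, $R^->0$ and $U^+=0$. For every $R^+\in(0,R^-)$ the profile is monotone and both end states are strictly subsonic. The number of eigenvalues of $\cL$ with positive real part tends to infinity as $R^+\to0$.
\end{thmB}

Theorem A proves the conjecture of \cite{FPZ} and includes the isothermal case and sonic end states. It also gives stable profiles with a supersonic region, contrary to the ``only if'' part of the conjecture in \cite{Zh}. The number $3.9$ enters only through the KdV--Burgers front, for which we use a computer-assisted theorem of \cite{BBHY}. For $\nu\le1/3$, and hence for all monotone profiles, no computer assistance is involved. Theorem B shows that the criterion of Theorem A fails at large amplitude, even for monotone shocks entering a fluid at rest. To our knowledge these are the first profiles of \eqref{qhd} joining distinct subsonic states that are proved to be unstable.

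The weight used in \cite{FPZ} degenerates at sonic states, and we argue differently. A Fourier estimate confines unstable eigenvalues to the KdV--Burgers scale. On that scale we remove the transverse acoustic mode and pass to the limit. Reduction of weak shocks to a scalar model goes back to \cite{FS,PZ}, integrated variables to \cite{Go}, and exponential weights to \cite{Sat}. The mechanism behind Theorem B is the accumulation of eigenvalues on the absolute spectrum of a long plateau, due to Sandstede and Scheel \cite{SSa,SSb}. Here the plateau is a region where the density decays exponentially. We show that it amplifies waves and that both of its ends reflect them.

\subsection*{Plan of the paper}
Section \ref{sec:prof} describes weak and strong profiles, and Section \ref{sec:prob} sets up the spectral problem. Theorems A and B are proved in Sections \ref{sec:weak} and \ref{sec:strong}. Section \ref{sec:disc} lists what remains open. The appendix treats the KdV--Burgers front.

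\subsection*{Notations}
We put $\kappa=k^2/2$, $c_0=c(R^-)$ and $\mathbb H=\{\lambda\ne0:\Re\lambda\ge0\}$. Superscripts $\pm$ denote values at the end states. We often work with a sequence of shocks and omit its index $n$. Then $o(1)$ refers to $n\to\infty$, and the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ do not depend on $n$.

\section{Properties of dispersive shock profiles}\label{sec:prof}

\subsection{The profile equation}
Given $R^->R^+>0$ and $s>0$, the Rankine--Hugoniot conditions for a 2-shock read
\begin{equation}\label{RH}
(s-U^\pm)R^\pm=A:=R^+R^-\Big(2\,\frac{h(R^-)-h(R^+)}{(R^-)^2-(R^+)^2}\Big)^{1/2}.
\end{equation}
Along a profile set
\[
w=s-U=A/R,\qquad p=R'/R,\qquad q=c^2-w^2,\qquad r=\sqrt R .
\]
Let $F(R)=h(R)+\frac{A^2}{2R^2}-B$, with the constant $B$ chosen so that $F(R^\pm)=0$. The profile equation has the two equivalent forms
\begin{equation}\label{prof}
\kappa\big(p'+\tfrac12p^2\big)+\mu sp=F(R),\qquad 2\kappa r''+2\mu sr'=rF(r^2).
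\end{equation}
The function $RF'(R)=q$ increases with $R$. Hence $F<0$ on $(R^+,R^-)$ and $q^+<0<q^-$.

The second form is a damped oscillator whose potential is infinite at $r=0$, with a minimum at $r^+$ and a maximum at $r^-$. The profile is the branch of the unstable manifold of $r^-$ that enters $r<r^-$. It is unique up to translation and converges exponentially to $r^+$ (cf.\ \cite{LZa}). Put
\[
a=-q^+>0,\qquad \delta=\frac{a}{\mu s},\qquad\text{so that}\qquad \nu=\frac{\kappa\delta^2}{a}.
\]
The characteristic equation at $r^+$ is $\kappa z^2+\mu sz+a=0$. Therefore monotone profiles have $\nu\le1/4$.

\subsection{Weak profiles}
For $\nu\ge0$ let $\phi_\nu$ be the KdV--Burgers front \cite{BS}, that is, the solution of
\begin{equation}\label{front}
\nu\phi''+\phi'=\tfrac12(\phi^2-1),\qquad \phi(\mp\infty)=\pm1,
\end{equation}
with first zero at the origin.

\begin{lemma}\label{lem:weak}
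Fix $\gamma,\mu,k,R^-$ and take a sequence of shocks with $\e\to0$ and $\nu\to\nu_0<\infty$. Regard $Q=q/a$, $P=p/\delta$ and $\omega=w/w^-$ as functions of $X=\delta x$. Then $a\asymp\e$ and $w^\pm\to c_0$. After a translation, $Q\to\phi_{\nu_0}$ uniformly with all derivatives. Moreover, there is $\theta_0>0$ such that, for each $j\ge0$,
\begin{equation}\label{decay}
|\partial^j(Q-Q^\pm)|+a^{-1}|\partial^jP|+a^{-1}|\partial^j(\omega-\omega^\pm)|\lesssim e^{-3\theta_0|X|},\qquad \pm X\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $q$ vanishes between $R^+$ and $R^-$, we have $w^\pm\to c_0$. Write $r=\frac12(r^++r^-)+\ell y(X)$ with $\ell=\frac12(r^--r^+)$. Then
\[
\nu y''+y'=G(y):=\frac{rF(r^2)}{2a\ell},\qquad G(\pm1)=0,\quad G'(-1)=-1 .
\]
We have $(rF)_r=F+2q$, and $(rF)_{rr}$ tends to a positive constant. Taylor's formula gives $a\asymp\ell\asymp\e$ and $G\to\frac12(y^2-1)$ in $C^\infty_{\rm loc}$. Also $Q=G'(y)-\ell G(y)/r$, $P=2\ell y'/r$ and $\omega=(r^-/r)^2$. So it suffices to study $y$.

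The oscillator energy decreases, which confines $y$ to $[-3,1]$. Furthermore,
\begin{equation}\label{conv}
y'=(1+\nu\partial)^{-1}G(y),
\end{equation}
where $(1+\nu\partial)^{-1}$ is convolution with the probability density $\nu^{-1}e^{-X/\nu}\mathbf 1_{X>0}$. Hence all derivatives of $y$ are uniformly bounded. Put the first zero of $y$ at $X=0$.

For $X\le0$ the function $f=-y'/(1-y)$ satisfies $\nu(f'+f^2)+f\ge\frac13$. Choose $f_0>0$ with $\nu f_0^2+f_0<\frac13$ along the sequence. Then $f(-\infty)>f_0$, and $f$ cannot decrease to $f_0$. Thus $1-y\le e^{f_0X}$ for $X\le0$. Every local limit of $y$ therefore solves \eqref{front} and equals $\phi_{\nu_0}$.

Near $y=-1$ put $g=y+1$, $t=\nu y'$ and $\mathcal E=(g+t)^2+t^2+2\nu g^2$. Then
\[
\mathcal E'=-2g^2-2t^2/\nu+O\big(g^2(|g|+|t|)\big).
\]
So $\mathcal E$ decays at a uniform exponential rate once it is small. By local convergence, it is small at a point independent of $n$. Finally, \eqref{conv} passes the exponential decay on to all derivatives, provided $6\theta_0\nu\le1$.
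\end{proof}

\subsection{Strong profiles}
Throughout this subsection $\gamma\ge3$, $\mu^2\ge4\kappa$ and $U^+=0$. Thus $s=w^+$ and $B=h(R^+)+s^2/2$.

\begin{lemma}\label{lem:mono}
For every $R^+\in(0,R^-)$, both end states are strictly subsonic and $R'<0$.
\end{lemma}

\begin{proof}
By \eqref{RH},
\[
(U^-)^2=2\big(h(R^-)-h(R^+)\big)\frac{R^--R^+}{R^-+R^+}<2h(R^-)=\frac{2c_0^2}{\gamma-1}\le c_0^2 .
\]
For $r^+<r<r^-$ we have $-\frac12rF<\frac14s^2r\big(1-(r^+/r)^4\big)\le s^2(r-r^+)$. Let $g=\mu s/(2\kappa)$, so that $\kappa g^2\ge s^2$. On the line $r'=-g(r-r^+)$,
\[
\big(r'+g(r-r^+)\big)'=g^2(r-r^+)+\frac{rF}{2\kappa}>0,
\]
while $r''<0$ on $r'=0$. The profile therefore stays in the triangle $-g(r-r^+)<r'<0$, $r<r^-$.
\end{proof}

System \eqref{qhd} is invariant under $(\rho,u)\mapsto(\alpha^{2/(\gamma-1)}\rho,\alpha u)(\alpha x,\alpha^2t)$. So we may assume $h(R^-)=\frac12$, which gives $c_0\ge1$. As $R^+\to0$, both $s-1$ and $B-\frac12$ are $O((R^+)^2)$. Set
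\[
m=\sqrt{\mu^2-\kappa},\qquad \beta=\frac1{\mu+m}=\frac{\mu-m}{\kappa}.
\]
Translate the profile so that $R(0)=R^-/2$, and define $L$ by $R(L)=2R^+$.

\begin{lemma}\label{lem:strong}
Along any sequence $R^+\to0$ we have $L\to\infty$ and, for some $\theta>0$,
\begin{equation}\label{plateau}
|p+\beta|+w+c^2+|s-1|\lesssim e^{-\theta x}+e^{-\theta(L-x)},\qquad 0\le x\le L .
\end{equation}
Along a subsequence the following also hold.
\begin{itemize}
\item[(i)] $(p,w,c^2)$ converges, uniformly on each $(-\infty,x_0]$, to a \emph{left layer}. It has $w=0$, satisfies $\kappa(p'+\frac12p^2)+\mu p=h(R)-\frac12$, and its density decreases from $R^-$ to $0$.
\item[(ii)] $(p,w,c^2)(L+\cdot)$ converges, uniformly on each $[x_0,\infty)$, to a \emph{right layer}. It has $c=0$ and satisfies
\begin{equation}\label{right}
\kappa(p'+\tfrac12p^2)+\mu p=\tfrac12(w^2-1),\qquad w'=-pw,\qquad (p,w)(+\infty)=(0,1).
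\end{equation}
\end{itemize}
Both layers converge exponentially at $\pm\infty$. The left layer at $+\infty$ and the right layer at $-\infty$ tend to $(p,w,c^2)=(-\beta,0,0)$.
\end{lemma}

\begin{proof}
Let $\tilde\beta=\beta+O((R^+)^2)$ be the smaller root of $\frac12\kappa\tilde\beta^2-\mu s\tilde\beta+B=0$. Then \eqref{prof} reads
\begin{equation}\label{ric}
\kappa p'=h+\tfrac12w^2-(p+\tilde\beta)\big(\mu s+\tfrac12\kappa(p-\tilde\beta)\big).
\end{equation}
Since $p(-\infty)=0$, this gives $-\tilde\beta<p<0$. The last factor in \eqref{ric} is then at least $m-o(1)$.

The unstable manifold of $r^-$ depends continuously on $(A,s,B)$, which gives the convergence in (i). In particular $p(0)$ has a negative limit. The values $F(R^-/2)$ and $F(2R^+)$ have negative limits too, so $F$ is uniformly negative on $[0,L]$. By \eqref{prof}, $p\le-c_1<0$ on $[0,L]$, with $c_1$ independent of $n$.

It follows that $L\asymp\ln(1/R^+)$, and that $h,c^2\lesssim e^{-c_1x}$ and $w\lesssim e^{-c_1(L-x)}$ on $[0,L]$. Integrating \eqref{ric} gives \eqref{plateau} for small $\theta$.

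The Arzel\`a--Ascoli theorem gives local convergence in (ii). In the limit $w$ is increasing, positive and bounded, so $(p,w)\to(0,1)$. This point is a sink of \eqref{right}, so the convergence is uniform up to $+\infty$. The remaining assertions follow from \eqref{plateau} in the limit.
\end{proof}

\section{The stability problem}\label{sec:prob}

\subsection{The linearized operator and integrated variables}
With $\eta=\hat\rho/R$, the linearization of \eqref{qhd} about the profile, as in \cite{LZb,FPZ}, is
\[
\cL\begin{pmatrix}\hat\rho\\ \hat u\end{pmatrix}=
\frac{d}{dx}\begin{pmatrix}w\hat\rho-R\hat u\\
w\hat u-c^2\eta+\mu R^{-1}(R\hat u+U\hat\rho)'-\mu sp\eta+\kappa(\eta''+p\eta')\end{pmatrix}.
\]
We let $\cL$ act on $L^2\times L^2$ with its maximal domain, on which it is closed.

An exponentially decaying eigenfunction with $\lambda\neq0$ has zero mean. Its integrated variables $\Psi=R^{-1}\int_{-\infty}^x\hat\rho$ and $v=\int_{-\infty}^x\hat u$ therefore decay as well, and they solve
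\begin{equation}\label{sys}
\begin{gathered}
\Psi'=\eta-p\Psi,\qquad v'=w\eta-\lambda\Psi,\\
\kappa\eta''+(\kappa p+\mu s)\eta'-q\eta=\lambda(v+w\Psi+\mu\eta).
\end{gathered}
\end{equation}
Conversely, a nonzero exponentially decaying solution of \eqref{sys} gives the eigenfunction $(R\eta,v')$. We write \eqref{sys} as $\bY'=\mathbb A\bY$ with $\bY=(\Psi,v,\eta,\eta')$. The matrix $\mathbb A$ is a polynomial in $(p,w,c^2,s,\lambda)$. Eliminating $v$ gives
\begin{equation}\label{scalar}
\mathcal P\Psi:=\lambda^2\Psi-2\lambda w\Psi'-\mu\lambda\eta'+\big(\kappa\eta''+(\kappa p+\mu s)\eta'-q\eta\big)'=0,
\end{equation}
where $\eta=\Psi'+p\Psi$.

\subsection{The essential spectrum}
At a constant state, $\mathcal P$ has the symbol
\[
D(\lambda,z)=(\lambda-wz)^2-c^2z^2+\kappa z^4-\mu z^2(\lambda-sz).
\]
Its roots in $\lambda$ are $wz+\frac12\mu z^2\pm z\big(c^2-\mu Uz+(\frac14\mu^2-\kappa)z^2\big)^{1/2}$. For $c>0$ they are analytic near $z=0$, with
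\begin{equation}\label{exp}
\begin{aligned}
\lambda_1(z)&=(w+c)z+\frac{\mu(c-U)}{2c}z^2+O(z^3),\\
\lambda_2(z)&=(w-c)z+\frac{\mu(c+U)}{2c}z^2+O(z^3).
\end{aligned}
\end{equation}
If an end state is supersonic, then $\Re\lambda_j(i\xi)>0$ for one $j$ and small $\xi\ne0$. Weyl sequences supported near that end show that $\cL$ is unstable.

The next lemma is a quantitative form of \cite[Section 2]{LZb}.

\begin{lemma}\label{lem:split}
Let $|U|\le c$, where $c=0$ is allowed. For real $\xi\ne0$ let $\lambda_1,\lambda_2$ be the roots of $D(\cdot,i\xi)$, and put $\sigma_j=\lambda_j-is\xi$. Then
\begin{equation}\label{damp}
\sigma_1\sigma_2=\xi^2(c^2-U^2+\kappa\xi^2),\qquad
\Re\lambda_j=-\mu\xi^2\frac{|\sigma_j|}{|\sigma_1|+|\sigma_2|}<0 .
\end{equation}
For $\lambda\in\mathbb H$, the polynomial $D(\lambda,\cdot)$ has two roots with $\Re z>0$ and two with $\Re z<0$.
\end{lemma}

\begin{proof}
The $\sigma_j$ solve $\sigma^2+(2iU\xi+\mu\xi^2)\sigma+\xi^2(c^2-U^2+\kappa\xi^2)=0$. Dividing by $\sigma$ and taking real parts gives \eqref{damp}. Hence no root $z$ is imaginary when $\lambda\in\mathbb H$. As $\lambda\to+\infty$, the roots are asymptotic to $\sqrt\lambda\,\zeta$ with $\kappa\zeta^4-\mu\zeta^2+1=0$. Two such $\zeta$ lie in each open half plane.
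\end{proof}

The resolvent equation for $\cL$ is equivalent to a first-order system whose limiting characteristic polynomials are multiples of $D^\pm(\lambda,\cdot)$. Suppose that $|U^\pm|\le c(R^\pm)$. By Lemma \ref{lem:split} and the standard Fredholm theory \cite[Section 3]{Sa}, a point $\lambda\in\mathbb H$ belongs to $\sigma(\cL)$ exactly when \eqref{sys} has a nonzero exponentially decaying solution.

\subsection{The limiting scalar problem}
Let $\mathcal K_\nu u=\nu u'''+u''-(\phi_\nu u)'$ on $L^2(\R)$, and define
\[
\mathcal S=\{\nu\ge0:\ \mathcal K_\nu\text{ has no eigenvalue in }\mathbb H\}.
\]

\begin{proposition}\label{prop:kdvb}
$[0,3.9]\subset\mathcal S$.
\end{proposition}

The proof is in Appendix \ref{app}.

\section{Spectral stability of weak profiles}\label{sec:weak}

Until Theorem \ref{thm:weak}, we consider a sequence of shocks as in Lemma \ref{lem:weak}, with $|U^\pm|\le c(R^\pm)$. The speed $s\le w^++c^+$ is bounded, and so is $\nu$. Hence
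\begin{equation}\label{scales}
a\lesssim\delta\lesssim\sqrt a\lesssim s\lesssim1,\qquad \mu s\delta=a\to0 .
\end{equation}
The number $\theta\in(0,\theta_0]$ will be small and independent of $n$. All assertions are made for large $n$.

\subsection{Localization of the eigenvalues}

\begin{lemma}\label{lem:symbol}
Let $\theta$ be small enough, $z=-\theta\delta+i\xi$ with $\xi\in\R$, and $\Re\lambda\ge0$. Then $D^+(\lambda,z)\ne0$. Moreover, for each $K$ there is $M$ such that
\begin{equation}\label{lower}
|D^+(\lambda,z)|\ge Ka|z|\big(|\lambda|+|z|+|z|^2\big)\qquad\text{whenever }|\lambda|\ge Ma\delta .
\end{equation}
\end{lemma}

\begin{proof}
All coefficients are evaluated at the right end state. There $w-c=a/(w+c)$, and so $s/2\le c+U\le s$.

\emph{Step 1: $|\xi|\ge\xi_0$, for any fixed $\xi_0>0$.} The constants in this step depend on $\xi_0$. We have $|\sigma_j|\lesssim\xi^2$, so \eqref{damp} gives $|\sigma_j|\asymp\xi^2$ and $-\Re\lambda_j(i\xi)\gtrsim\xi^2\gtrsim|\lambda_j(i\xi)|$. Thus $|D^+(\lambda,i\xi)|\gtrsim(|\lambda|+\xi^2)^2$. Replacing $i\xi$ by $z$ changes $D^+$ by $O(\delta)(|\lambda|+\xi^2)^2$. Since $\delta,a\to0$, both assertions hold in this range.

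\emph{Step 2: damping for $|\xi|\le\xi_0$, with $\xi_0$ small.} Here $|\sigma_j|\lesssim|\xi|$. If $U\ge0$, then $|\sigma_2|\gtrsim|\xi|$ by \eqref{exp}. If $U<0$, then $c^2-U^2\gtrsim s$, and the product formula in \eqref{damp} gives $|\sigma_2|\gtrsim s|\xi|$. In both cases
\[
-\Re\lambda_2(i\xi)\gtrsim s\xi^2,\qquad \Re\lambda_1(i\xi)\le0 .
\]
For $0\le t\le\theta\delta$ and small $\theta$, \eqref{exp} and \eqref{scales} give $\Re\lambda_1'(-t+i\xi)\ge c_0$ and
\[
\Re\lambda_2'(-t+i\xi)\ge w-c-C(st+t^2+\xi^2)\ge\frac{a}{4c_0}-C\xi^2 .
\]
Integrate in $t$ and use $\delta\lesssim s$. After decreasing $\theta$ if necessary, we obtain
\begin{equation}\label{gap}
-\Re\lambda_1(z)\ge c_0\theta\delta,\qquad -\Re\lambda_2(z)\gtrsim s\xi^2+\theta a\delta .
\end{equation}
This proves the first assertion. From now on $\theta$ is fixed.

\emph{Step 3: the lower bound for $|\xi|\le\xi_0$.} Since $|\lambda_1-\lambda_2|\gtrsim|z|\gtrsim|\lambda_j|$, we have
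\[
|D^+(\lambda,z)|\gtrsim(|\lambda|+|z|)\min_j|\lambda-\lambda_j(z)| .
\]
It suffices to make the minimum at least $K'a|z|$, for a given $K'$.

For $j=1$ this follows from \eqref{gap} and $\delta\gtrsim a$, once $\xi_0$ is small in terms of $K'$. For $j=2$ and $|\xi|\ge N\delta$, it follows from $s\xi^2\ge Na|\xi|/\mu$ if $N$ is large. For $|\xi|\le N\delta$ we have $|z|\lesssim\delta$ and
\[
|\lambda_2(z)|\lesssim a|z|+s|z|^2+|z|^3\lesssim a\delta,
\]
with constants depending on $N$. It then suffices to take $M$ large.
\end{proof}

\begin{lemma}\label{lem:high}
There is $M$ such that every eigenvalue $\lambda\in\mathbb H$ of $\cL$ satisfies $|\lambda|\le Ma\delta$. The corresponding $\Psi$ and its derivatives are $O(e^{-\theta'\delta x})$ as $x\to+\infty$, for some $\theta'>\theta$ that may depend on $n$ and $\lambda$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:symbol}, the number of roots of $D^+(\lambda,\cdot)$ with $\Re z<-\theta\delta$ is constant on $\Re\lambda\ge0$. It equals two for large $\lambda>0$. By Lemma \ref{lem:split} these are all the roots with $\Re z<0$, which gives the decay. In particular $f=e^{\theta\delta x}\Psi\in H^4$.

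By \eqref{decay} and \eqref{scalar},
\[
\mathcal P-D^+(\lambda,\partial)=\lambda(g_0+g_1\partial)+\sum_{j=0}^3g_j^*\partial^j,
\]
where $|g_j|\lesssim a\delta^{1-j}$, $|g^*_j|\lesssim a\delta^{2-j}$ for $j\le2$, and $|g^*_3|\lesssim a$. Now $|z|\ge\theta\delta$ and $\mathcal P\Psi=0$, so Plancherel's theorem gives
\[
\|D^+(\lambda,z)\hat f\|_{L^2_\xi}\le Ca\big\||z|(|\lambda|+|z|+|z|^2)\hat f\big\|_{L^2_\xi}.
\]
If $|\lambda|\ge Ma\delta$, then \eqref{lower} with $K=2C$ forces $f=0$.
\end{proof}

\subsection{The point spectrum on the KdV--Burgers scale}

\begin{lemma}\label{lem:low}
If $\nu_0\in\mathcal S$, then $\cL$ has no eigenvalue in $\mathbb H$ for large $n$.
\end{lemma}

\begin{proof}
Suppose that eigenvalues $\lambda\in\mathbb H$ exist along a subsequence. Put
\[
\Lambda=\frac{2w^-\lambda}{a\delta},\qquad b=\frac{a\Lambda}{4(w^-)^2},\qquad \varrho=\frac{\mu\delta}{2w^-}.
\]
By Lemma \ref{lem:high} we may assume $\Lambda\to\Lambda_0$. Then $b=O(a)$ and $\varrho\to0$. In this proof primes denote $d/dX$. Let $V(X)=\Psi(x)$ and $H=V'+PV$. Dividing \eqref{scalar} by $a\delta^2$ and integrating from $+\infty$ gives
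\begin{gather}
\nu H''+(1+\nu P)H'-QH=\Lambda(\omega V+\varrho H+Z),\label{low1}\\
Z'=-(\omega'+b)V,\qquad Z(+\infty)=0 .\label{low2}
\end{gather}

\emph{Step 1: the modes at $-\infty$.} The characteristic polynomial there is
\[
\Delta(z)=z^2(\nu z^2+z-Q^-)-\Lambda(z+\varrho z^2-b).
\]
For $z=\theta+i\xi$ and small $\theta$,
\[
\Re\big(\Delta(z)/z\big)\le-\tfrac12\theta-\xi^2+o(1)(1+|\xi|)<0 .
\]
This persists when $(\Lambda,b)$ is replaced by $(t\Lambda,tb)$ with $0\le t\le1$. Taking $t=0$, we see that exactly one root has $\Re z>\theta$. By Lemma \ref{lem:split}, exactly one root $z_*$ has $0<\Re z_*<\theta$.

To identify $z_*$, note that $\Delta(by)/(b\Lambda)\to1-y$, locally uniformly in $y$ and uniformly for bounded $\Lambda$. So $\Delta$ has a simple root $by$ with $y=1+o(1)$. This root depends continuously on $\Lambda$, is positive for $\Lambda>0$, and is never imaginary for $\Lambda\in\mathbb H$. Hence $z_*=by$.

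By \eqref{decay} and variation of constants, there is $C_*\in\C$ such that
\[
(V,Z)=C_*e^{z_*X}(1,-1/y)+O(e^{\theta'X})\qquad\text{as }X\to-\infty,
\]
for some $\theta'>\theta$. The expansion may be differentiated.

\emph{Step 2: removal of the transverse mode.} Let $\Omega=\cosh2\theta X$ and $\|f\|^2=\int|f|^2\Omega\,dX$, and let $\|\cdot\|_j$ be the corresponding $H^j$ norms. Take a smooth cutoff $\chi$ equal to $1$ for $X\le-1$ and to $0$ for $X\ge0$. Set
\[
E=\chi e^{z_*X},\qquad \tilde V=V-C_*E,\qquad \tilde Z=Z+C_*E/y .
\]
All the weighted norms of $\tilde V$ and $\tilde Z$ are finite, by Step 1 and Lemma \ref{lem:high}. From \eqref{low2},
\[
\tilde Z'=-(\omega'+b)\tilde V-C_*\omega'E+(C_*/y)\chi'e^{z_*X}.
\]
Integrate this over $\R$. Since $\int\chi'e^{z_*X}\to-1$, we get $|C_*|\lesssim a(\|\tilde V\|+|C_*|)$. Together with the inequality $\|\tilde Z\|\lesssim\|\tilde Z'\|$, this yields
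\[
|C_*|+\|\tilde Z\|\lesssim a\|\tilde V\| .
\]
In particular $\tilde V\neq0$, and we normalize $\|\tilde V\|_2=1$. For $X\le-1$ the pair $(E,-E/y)$ solves the constant coefficient limit of \eqref{low1}. By \eqref{decay}, its residual in \eqref{low1} has norm $O(1)$. Consequently
\begin{equation}\label{approx}
f:=\nu\tilde V'''+\tilde V''-Q\tilde V'-\Lambda\tilde V\qquad\text{satisfies}\qquad\|f\|\to0 .
\end{equation}

\emph{Step 3: compactness.} Integration by parts gives
\begin{multline*}
\Re\int\Omega f\overline{\tilde V}=-\int\big(\Omega-\tfrac32\nu\Omega'\big)|\tilde V'|^2-\Re\Lambda\,\|\tilde V\|^2\\
+\tfrac12\int\big(\Omega''-\nu\Omega'''+(Q\Omega)'\big)|\tilde V|^2 .
\end{multline*}
For small $\theta$ we have $\frac32\nu|\Omega'|\le\frac12\Omega$ and $\Omega''-\nu\Omega'''\le\frac12\theta\Omega$. By Lemma \ref{lem:weak}, $(Q\Omega)'\le-\theta\Omega$ outside a fixed bounded interval $I$. Hence $\|\tilde V\|_1\lesssim\|f\|+\|\tilde V\|_{L^2(I)}$.

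The operator $(1+\nu\partial)^{-1}$ is uniformly bounded for $\|\cdot\|$, so \eqref{approx} gives $\|\tilde V''\|\lesssim\|f\|+\|\tilde V\|_1$. Thus $\|\tilde V\|_{L^2(I)}\gtrsim1$. A subsequence of $\tilde V$ converges weakly to some $V_0\ne0$ with $\|V_0\|_2<\infty$ and
\[
\nu_0V_0'''+V_0''-\phi_{\nu_0}V_0'=\Lambda_0V_0 .
\]
If $\Lambda_0\ne0$, then $V_0'$ is an eigenfunction of $\mathcal K_{\nu_0}$, contrary to $\nu_0\in\mathcal S$. If $\Lambda_0=0$, then $V_0'$ solves the linearization of \eqref{front} and decays at $-\infty$, so it is a multiple of $\phi_{\nu_0}'$. But $\int V_0'=0$ and $\int\phi'_{\nu_0}=-2$. Hence $V_0=0$, again a contradiction.
\end{proof}

\begin{theorem}[weak profiles]\label{thm:weak}
Let $\gamma\ge1$ and $\mu,k,R^->0$. Let $\mathcal N$ be a compact subset of $\mathcal S$, for instance $[0,3.9]$. There is $\e_0>0$ such that, whenever $0<\e<\e_0$, $s>0$ and $\nu\in\mathcal N$, the profile is spectrally stable if and only if $|U^\pm|\le c(R^\pm)$.
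\end{theorem}

\begin{proof}
Necessity was shown in Section \ref{sec:prob}. If sufficiency failed, there would be a sequence of shocks with $|U^\pm|\le c(R^\pm)$, $\e\to0$ and $\nu\to\nu_0\in\mathcal N$, each having an eigenvalue in $\mathbb H$. This contradicts Lemma \ref{lem:low}.
\end{proof}

\begin{corollary}
\begin{itemize}
\item[(i)] Fix $\gamma\ge1$ and $s>0$. Sufficiently weak profiles are spectrally stable if $s<2c(R^-)$, and unstable if $s>2c(R^-)$.
\item[(ii)] For $\gamma=3$ there are spectrally stable profiles that have strictly subsonic end states and are supersonic on an interval.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), note that $\nu\to0$ and $U^\pm\to s-c_0$ as $\e\to0$.

For (ii), we have $c=\sqrt3R$ and $A=\sqrt3R^+R^-$, so $U-c=s-\sqrt3(R+R^+R^-/R)$. Take $\e$ small and $2\sqrt{3R^+R^-}<s<\sqrt3(R^++R^-)$. Then $\nu$ is small and $0<U^\pm<c(R^\pm)$, while $U>c$ where $R=\sqrt{R^+R^-}$.
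\end{proof}

\section{Spectral instability of strong profiles}\label{sec:strong}

We return to the setting of Lemma \ref{lem:strong} and fix a subsequence as there. Inserting a layer, with $s=1$, into $\mathbb A$ gives the left and the right \emph{layer system}.

\subsection{The plateau}
Let $\mathbb A_0(\lambda)$ be the matrix $\mathbb A$ at $(p,w,c^2,s)=(-\beta,0,0,1)$. Its characteristic equation is
\[
z(z-\beta)(\kappa z^2+mz-\mu\lambda)+\lambda^2=0 .
\]
For small $\lambda$ there are simple roots $z_1\approx\beta$ and $z_4\approx-m/\kappa$, with analytic eigenvectors $\be_1,\be_4$. The other two roots have the form $z=\lambda y$, where
\[
y(\beta-\lambda y)(\kappa\lambda y^2+my-\mu)=1 .
\]
At $\lambda=0$ the solutions are $y_+=(\mu+m)/m$ and $y_-=-1$. Implicit differentiation gives $z_\pm=y_\pm\lambda+d_\pm\lambda^2+O(\lambda^3)$, with
\begin{equation}\label{dpm}
d_+=\frac{(\mu+m)^3(2m^2-\mu^2)}{m^3(\mu+2m)},\qquad d_-=\frac{2m(\mu+m)}{\mu+2m}.
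\end{equation}
The eigenvectors
\[
\be_\pm=\big(1,\,-\lambda/z_\pm,\,z_\pm-\beta,\,z_\pm(z_\pm-\beta)\big)
\]
are analytic at $\lambda=0$, and $\be_1,\be_+,\be_-,\be_4$ form a basis.

\begin{lemma}\label{lem:abs}
There are arbitrarily small $\lambda_*$ with $\Re\lambda_*>0$ and $\Re z_+(\lambda_*)=\Re z_-(\lambda_*)$.
\end{lemma}

\begin{proof}
Since $\frac34\mu^2\le m^2\le\mu^2$, we have $(\mu+m)^2(2m^2-\mu^2)\ge\frac83m^4>2m^4$. This means $d_+>d_-$. For small $\tau>0$, the function $\Re(z_+-z_-)$ is therefore negative at $\lambda=i\tau$ and positive at $\lambda=\tau$. It vanishes on the quarter circle between these points.
\end{proof}

\subsection{Reflection by the layers}
We use the conjugation lemma \cite{MZ} in the following form. Suppose that $\mathbb A(x,\lambda)$ is analytic in $\lambda$ and converges exponentially on a half-line, uniformly for small $\lambda$. Then there is an invertible matrix $T(x,\lambda)=I+O(e^{-\theta'|x|})$, with $\theta'>0$ and analytic near $\lambda=0$, that maps the solutions of the limiting system onto those of $\bY'=\mathbb A\bY$.

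On the plateau side of either layer, a solution thus has the form $T\sum_jc_je^{z_jx}\be_j$. We call $c_j$ its \emph{$\be_j$-coefficient}, and use the same term for exterior products of solutions.

For $\Re\lambda>0$, Lemma \ref{lem:split} applies at the outer end of each layer, where $(U,c)=(1,c_0)$ or $(0,0)$. So the left layer system has a plane of solutions decaying at $-\infty$, and the right one has a plane of solutions decaying at $+\infty$. We represent these planes by 2-forms $W^u(x,\lambda)$ and $W^s(x,\lambda)$.

\begin{lemma}\label{lem:refl}
The forms $W^u$ and $W^s$ can be chosen to extend analytically to a neighborhood of $\lambda=0$. Let $\alpha_\pm$ be the $\be_1\wedge\be_\pm$-coefficients of $W^u$, and let $\chi_\pm$ be the $\be_\pm\wedge\be_4$-coefficients of $W^s$. None of these four functions vanishes identically.
\end{lemma}

\begin{proof}
\emph{Left layer.} At $-\infty$ the unstable roots are a simple root near the positive zero of $\kappa z^2+\mu z-c_0^2$, and a root $z=\lambda/c_0+O(\lambda^2)$ with eigenvector $(1,-\lambda/z,z,z^2)$. The conjugation lemma gives the analytic extension. At $\lambda=0$ the plane is spanned by the explicit solutions
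\[
(1-R^-/R,\,0,\,p,\,p')\qquad\text{and}\qquad(R^-/R,\,-c_0,\,0,\,0).
\]
The second is unbounded at $+\infty$, so its $\be_1$-coefficient is nonzero. Their sum tends to $(1,-c_0,-\beta,0)$ and has zero $\be_1$-coefficient. This limit is a combination of
\[
\be_-(0)=(1,1,-\beta,0)\qquad\text{and}\qquad \be_+(0)=\Big(1,-\frac m{\mu+m},-\beta,0\Big).
\]
It is parallel to neither, because $c_0\ge1$. Hence $\alpha_\pm(0)\ne0$.

\emph{Right layer.} At $+\infty$ the stable roots are close to the zeros of $\kappa z^2+\mu z+1$, which again gives the extension. At $\lambda=0$ the plane consists of all solutions that decay at $+\infty$. Their $\eta$-components run through all solutions of
\[
\mathcal M\eta:=\kappa\eta''+(\kappa p+\mu)\eta'+w^2\eta=0 .
\]
One member of the plane is the bounded solution $\bY_0=(1-w,1-w,p,p')$, which tends to $\be_-(0)$ at $-\infty$. The Wronskian of $\mathcal M$ grows like $e^{-mx/\kappa}$ as $x\to-\infty$. So any member independent of $\bY_0$ is unbounded, and has a nonzero $\be_4$-coefficient.

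We can therefore choose an analytic basis $\bY,\tilde\bY$ of the plane such that $\bY|_{\lambda=0}=\bY_0$, the $\be_4$-coefficient of $\bY$ vanishes identically, and that of $\tilde\bY$ is nonzero. Up to a nonzero factor, $\chi_\pm$ are then the $\be_\pm$-coefficients $c_\pm(\lambda)$ of $\bY$. We have $c_-(0)=1$ and $c_+(0)=0$. It remains to show that $c_+'(0)\neq0$.

The derivative $\partial_\lambda\bY|_{\lambda=0}$ solves the differentiated system
\[
\Psi_1'=\eta_1-p\Psi_1,\qquad v_1'=w\eta_1-(1-w),\qquad \mathcal M\eta_1=1-w^2+\mu p .
\]
It decays at $+\infty$ and grows at most linearly at $-\infty$. By \eqref{right}, another solution with these properties is
\[
\eta_1=-xp,\qquad v_1=-x(1-w),\qquad \Psi_1=-x(1-w)-w\int_x^\infty(w^{-1}-1)\,dx' .
\]
The two solutions differ by a multiple of $\bY_0$, on which $v-\Psi$ vanishes. Since $w'/w\to\beta$ at $-\infty$, we conclude that
\[
\lim_{x\to-\infty}\partial_\lambda(v-\Psi)\big|_{\lambda=0}=\lim_{x\to-\infty}w\int_x^\infty(w^{-1}-1)\,dx'=\mu+m .
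\]
On the other hand, up to terms that are exponentially small at $-\infty$,
\[
v-\Psi=-\sum_\pm c_\pm e^{z_\pm x}(1+\lambda/z_\pm).
\]
The same limit therefore equals $d_--c_+'(0)(1+1/y_+)$. By \eqref{dpm}, $d_-<\mu+m$, and so $c_+'(0)\ne0$.
\end{proof}

\subsection{Unstable eigenvalues}

\begin{theorem}[strong profiles]\label{thm:strong}
Let $\gamma\ge3$, $\mu\ge\sqrt2\,k$ and $R^->0$. For each $N$ there is $R_N>0$ with the following property. If $U^+=0$ and $0<R^+<R_N$, then the profile is monotone, its end states are strictly subsonic, and $\cL$ has at least $N$ distinct eigenvalues with positive real part.
\end{theorem}

\begin{proof}
The first two assertions are Lemma \ref{lem:mono}. For the third, it suffices to show that every sequence $R^+\to0$ has a subsequence along which the number of unstable eigenvalues tends to infinity. By Lemmas \ref{lem:abs} and \ref{lem:refl}, we can fix a small $\lambda_*$ with $\Re\lambda_*>0$ at which
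\[
\Re z_+=\Re z_-,\qquad \alpha_+\alpha_-\chi_+\chi_-\ne0,\qquad g:=(z_+-z_-)'\ne0 .
\]

For $\lambda$ near $\lambda_*$, let $W_n^u$ and $W_n^s$ represent the planes of solutions of \eqref{sys} that decay at $-\infty$ and at $+\infty$. We use Lemma \ref{lem:strong} and the roughness of exponential dichotomies \cite{Co}. They allow us to choose these forms analytic in $\lambda$, with $W^u_n(x)\to W^u(x)$ and $W^s_n(L+x)\to W^s(x)$ for each fixed $x$, uniformly in $\lambda$. The zeros of $W_n^u(L/2)\wedge W_n^s(L/2)$ are eigenvalues of $\cL$.

Put $\lambda=\lambda_*+\zeta/L$, with $\zeta$ in a bounded set. Then $\Gamma=e^{(z_+-z_-)L/2}$ is bounded. By \eqref{plateau}, the form $\tilde W=e^{-(z_1+z_-)x}W_n^u$ satisfies
\[
\tilde W'=\big(\mathbb B+O(e^{-\theta x})\big)\tilde W,\qquad 0\le x\le L/2 .
\]
The constant matrix $\mathbb B$ is diagonal in the basis $\be_i\wedge\be_j$. Its eigenvalues on $\be_1\wedge\be_-$ and $\be_1\wedge\be_+$ are $0$ and $z_+-z_-$, and the latter has real part $O(1/L)$. The other four have negative real parts. So $e^{\mathbb Bx}$ is uniformly bounded on $[0,L/2]$. For fixed $x_0$, Gronwall's inequality gives
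\[
\tilde W(L/2)=e^{\mathbb B(L/2-x_0)}\tilde W(x_0)+O(e^{-\theta x_0})|\tilde W(x_0)| .
\]
By the definition of $\alpha_\pm$, for some $\theta'>0$,
\[
\tilde W(x_0)=\alpha_+e^{(z_+-z_-)x_0}\,\be_1\wedge\be_++\alpha_-\,\be_1\wedge\be_-+O(e^{-\theta'x_0})+o(1).
\]
Letting first $n$ and then $x_0$ tend to infinity, we obtain
\[
e^{-(z_1+z_-)L/2}\,W_n^u(L/2)=\alpha_+\Gamma\,\be_1\wedge\be_++\alpha_-\,\be_1\wedge\be_-+o(1).
\]
The same argument, run backwards from $x=L$, gives
\[
e^{(z_4+z_+)L/2}\,W_n^s(L/2)=\chi_+\,\be_+\wedge\be_4+\chi_-\Gamma\,\be_-\wedge\be_4+o(1).
\]
The exterior product of the left-hand sides is thus
\[
\big(\alpha_+\chi_-\Gamma^2-\alpha_-\chi_+\big)\,\be_1\wedge\be_+\wedge\be_-\wedge\be_4+o(1).
\]
Pass to a subsequence along which $e^{(z_+-z_-)(\lambda_*)L}\to e^{i\vartheta}$. The scalar factor then converges, locally uniformly in $\zeta$, to
\[
(\alpha_+\chi_-)(\lambda_*)\,e^{i\vartheta+g\zeta}-(\alpha_-\chi_+)(\lambda_*).
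\]
This function has infinitely many simple zeros. By Hurwitz's theorem, any given number of them produce distinct eigenvalues $\lambda_*+O(1/L)$ for large $n$. These have positive real part.
\end{proof}

\section{Discussion and open problems}\label{sec:disc}

For $\gamma\ge3$ and $\mu\ge\sqrt2k$, the shocks entering a fluid at rest are all monotone and all have stable essential spectrum. They are stable when weak and unstable when strong. So neither monotonicity nor subsonic end states, nor the two together, imply stability.

Several questions are not settled here. Among weak shocks, Theorem A leaves out those with $\nu>3.9$, which have speeds $s=O(\sqrt\e)$. Theorem \ref{thm:weak} would cover every bounded range of $\nu$ if all KdV--Burgers fronts were spectrally stable. Numerical evidence suggests that they are (see \cite{BBHY}), but we have not proved it.

The unstable profiles of Theorem B are supersonic on their plateau, where $U\approx s$ and $c\approx0$. Thus the ``if'' part of Zhelyazov's conjecture remains open. We also do not know whether profiles with subsonic end states can be unstable for $\gamma=2$, or where the transition occurs for $\gamma\ge3$. Nonlinear stability is not addressed.

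\appendix
\section{Proof of Proposition \ref{prop:kdvb}}\label{app}

Write $\phi=\phi_\nu$, and suppose that $\mathcal K_\nu u=\Lambda u$ with $u\neq0$ and $\Lambda\in\mathbb H$.

\subsection{The range $0\le\nu\le1/3$}
As in \cite{Pe}, we use the antiderivative $V=\Lambda^{-1}(\nu u''+u'-\phi u)$. It solves $\nu V'''+V''-\phi V'=\Lambda V$, and so
\begin{equation}\label{pego}
\int\big(|V'|^2-\tfrac12\phi'|V|^2\big)=-\Re\Lambda\int|V|^2\le0 .
\end{equation}
Since $\phi'$ may change sign, we complete a square.

Let $g=\phi+1<2$, so that $\nu g''+g'=-\frac12g(2-g)$. The energy $\mathcal H=\frac12\nu g'^2+\frac16g^2(3-g)$ satisfies $\mathcal H'=-g'^2$. By the analogue of \eqref{conv}, $|g'|\le\frac12$ up to the first zero of $g$, if there is one. Afterwards $\mathcal H\le\frac1{24}$, and hence $g>-0.3$. Using \eqref{conv} again, we find $|g'|\le\frac12$ on all of $\R$.

Define $\psi=-1+\frac34\big(\mathcal H+\nu gg'+\frac12g^2\big)$ and $J=\psi-\phi$. Direct computation gives
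\begin{gather*}
-2\psi'=\tfrac32(1-\nu)g'^2+\tfrac34g^2(2-g)\ge g'^2+\tfrac34g^2(2-g),\\
J=\tfrac38\nu g'(g'+2g)-\tfrac18g(2-g)(4-g).
\end{gather*}
By the Cauchy--Schwarz inequality,
\[
J^2\le\Big(\frac{(g'+2g)^2}{64}+\frac{(2-g)(4-g)^2}{48}\Big)(-2\psi').
\]
For $0\le g\le2$ the first factor is at most $\frac{81}{256}+\frac23<1$. For $-0.3\le g\le0$ it is at most $0.02+0.89<1$. Thus $J^2\le-2\psi'$.

The left side of \eqref{pego} equals
\[
\int|V'-\tfrac12JV|^2+\tfrac14\int(-2\psi'-J^2)|V|^2 .
\]
Hence $V'=\frac12JV$. Since $J\in L^1$ and $V\in L^2$, this forces $V=0$, a contradiction.

\subsection{The range $1/3\le\nu\le3.9$}
We use the following computer-assisted theorem of Barker, Bronski, Hur and Yang \cite{BBHY}: \emph{for $\nu\in[0.2533,3.9]$, the operator $\mathcal T=-\partial^2+\frac12\phi_\nu'$ has exactly one negative eigenvalue.} The argument below is a spectral version of their energy method.

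Let $\mathcal Q[f]=\int(|f'|^2+\frac12\phi'|f|^2)$, so that $\Re\langle\mathcal K_\nu f,f\rangle=-\mathcal Q[f]$. We claim that $\mathcal Q[f]\ge0$ whenever $f\perp\phi'$. Indeed, such an $f$ is $\mathcal Q$-orthogonal to the constant $1$, and $\mathcal Q[1]=-1$. If $\mathcal Q[f]<0$, then $f$ and a wide cutoff of $1$ span a plane on which $\mathcal Q$ is negative definite. This would give two negative eigenvalues.

Choose $\alpha\in\C$ so that $f=u-\alpha\phi'$ is orthogonal to $\phi'$. Since $\mathcal K_\nu\phi'=0$, we have $f\ne0$ and
\begin{equation}\label{last}
\mathcal K_\nu f=\Lambda(f+\alpha\phi').
\end{equation}
Thus $\Re\Lambda\,\|f\|_{L^2}^2=-\mathcal Q[f]\le0$, and both sides vanish. So $f$ minimizes $\mathcal Q$ on the orthogonal complement of $\phi'$, and $\mathcal Tf$ is a multiple of $\phi'$.

The operator $\mathcal T$ is real. It is also injective, because its potential decays exponentially. After multiplying $u$ by a constant, we may therefore assume that $f$ is real. The imaginary part of \eqref{last} reads $(\Im\Lambda)f+\Im(\Lambda\alpha)\phi'=0$, which gives $\Im\Lambda=0$. Hence $\Lambda=0$, a contradiction. \qed

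\end{document}
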